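\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sgn}{\mathrm{sign}}

\title{\textbf{Factorial growth in every degree for spaces of string links}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $n$th rational Betti number of a space of long knots or string links modulo immersions in $\R^d$ lies between $n^{n/(d-2)-o(n)}$ and $n^{n/(d-3)+o(n)}$ for \emph{all} large $n$, provided $d$ exceeds twice the dimension of each component by at least two. If the dimensions of two components differ by two, the rank of the $n$th homotopy group is also $n^{\Theta(n)}$ for all large $n$. If they differ by any other positive even number, the degrees of factorial rank have bounded gaps.
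\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Fix integers $m_1,\ldots,m_r\geq 1$ and $d>2\max_i m_i+1$. A \emph{string link} is a smooth embedding $\coprod_{i=1}^r\R^{m_i}\hookrightarrow\R^d$ which agrees near infinity with a given affine one. We study the space
\[
\LL=\overline{\mathrm{Emb}}_c\Bigl(\coprod_{i=1}^r\R^{m_i},\R^d\Bigr),
\]
the homotopy fiber of the map from string links to immersions. Songhafouo Tsopm\'en\'e and Turchin split its rational homotopy into the homology groups of finite graph-complexes \cite{ST1} and computed the Euler characteristics of these complexes \cite{ST2}. They also showed that the ranks grow at least exponentially for $r\geq2$. Exponential lower bounds for one-dimensional knots and links had been obtained in \cite{T,KL}.

The closest earlier work is that of Borinsky \cite{B}. He determined the asymptotics of the Euler characteristic of Kontsevich's graph-complex without hairs, and deduced that its total homology grows super-exponentially in the genus. This homology embeds in the rational homotopy of $\LL$ \cite{TW}. Hence the ranks of $\pi_n\LL$ and $H_n(\LL,\Q)$ are factorially large for infinitely many $n$. An Euler characteristic does not say which $n$ these are: it places the homology only in an interval of degrees whose length is proportional to $n$.

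In Theorem~\ref{t:homology} we obtain factorial growth of the homology in every large degree, for all $r$ and all $m_i$. In Theorem~\ref{t:homotopy} we do the same for the homotopy groups, under a hypothesis on the dimensions of the components. The arguments are elementary: we move a large group of unknown degree to a prescribed degree without losing rank.

These results fall short of locating the bulk of graph homology, which is the main question that the Euler characteristics raise. In particular we do not close the gap between the exponents $1/(d-2)$ and $1/(d-3)$. We also obtain no degreewise lower bound for the homotopy groups when all $m_i$ are equal.

\subsection{Basic definitions and previous results}\label{ss:previous}

A \emph{hairy graph} is a connected graph with at least one univalent vertex, called a \emph{hair}, whose other vertices, called \emph{internal}, have valence at least three. Loops and multiple edges are allowed. Hairs are colored by $\{1,\ldots,r\}$. The degree of a graph is obtained by counting $d-1$ for each edge, $-d$ for each internal vertex and $-m_i$ for each hair of color $i$. Oriented hairy graphs span a complex $\EE$, whose differential expands internal vertices.

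Consider a graph of \emph{genus} (first Betti number) $g$, with $I$ internal vertices and $s_i$ hairs of color $i$. Put $s=\sum_i s_i$. Its \emph{complexity} is $t=g+s-1$, and its \emph{excess} is
\[
e=\sum_{v\ \mathrm{internal}}(\mathrm{valence}(v)-3)=2g-2+s-I\geq0 .
\]
Since there are $I+s+g-1$ edges, its degree equals
\begin{equation}\label{eq:degree}
(d-3)(g-1)+\sum_{i=1}^r(d-m_i-2)s_i+e .
\end{equation}
In our range of dimensions $d\geq4$ and $d-m_i-2\geq1$, and all degrees are positive. The differential preserves $g$ and $\vec s=(s_1,\ldots,s_r)$. We write $\EE_{g,\vec s}$ for the corresponding summand.

We use the following published results.

\begin{enumerate}
\item[(A)] \cite{ST1}, recalled in \cite[Subsection 2.2]{ST2}. One has $\Q\otimes\pi_*\LL\cong H(\EE)$. As a graded vector space, $H_*(\LL,\Q)$ is the free graded commutative algebra on $H(\EE)$. Moreover
\begin{equation}\label{eq:schur}
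\EE\cong\bigoplus_{g,s}\hom_{\Sigma_s}\bigl(V^{\otimes s},M_g(P_d^s)\bigr).
\end{equation}
Here $V$ has a basis $v_1,\ldots,v_r$ with $v_i$ of degree $m_i$, and $M_g(P_d^s)$ is the complex of genus $g$ graphs with $s$ labeled hairs of degree zero.

\item[(B)] \cite{ST1}, recalled in \cite[Subsection 0.1]{ST2}. The homology $H(\EE_{g,\vec s})$ is the sum over $j\geq0$ of the groups $\mathrm{Ext}^j$ between two modules over the category of finite sets and surjections. The source is concentrated in degree $\sum_i m_is_i$ and the target in degree $t(d-2)+1$. Thus $\mathrm{Ext}^j$ lies in degree $t(d-2)+1-\sum_i m_is_i-j$.

\item[(C)] \cite[Theorem 0.2]{ST2}. Fix one color, of dimension $m$, and put $\alpha=(-1)^{m-1}$, $\beta=(-1)^{d-1}$. Let $\chi(g,s)$ be the Euler characteristic of the summand of genus $g$ with $s$ hairs, all of that color. Then $\chi(g,s)$ is the coefficient of $x^su^{g+s-1}$ in
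\begin{equation}\label{eq:ST}
\sum_{k,l,j\geq1}\frac{\mu(k)}{kj}\,S_j\bigl(\alpha E_l(x^k)\bigr)\Bigl(\frac{\beta\, l\,u^{kl}}{F_l(u^k)}\Bigr)^{j}
-\sum_{k,l\geq1}\frac{\mu(k)}{k}\,\alpha E_l(x^k)\ln F_l(u^k).
\end{equation}
Here $\mu$ is the M\"obius function, $B_p$ are the Bernoulli numbers, and
\begin{gather*}
E_l(x)=\frac1l\sum_{p|l}\mu(p)x^{l/p},\qquad
F_l(u)=\sum_{p|l}\mu(p)u^{l-l/p},\\
S_j(x)=\frac1{j+1}\sum_{p=0}^j(-1)^p\binom{j+1}{p}B_px^{j+1-p}.
\end{gather*}

\item[(D)] \cite{AT}, \cite[Subsection 2.2.3]{ST2}. The \emph{hedgehog} is a cycle carrying $s$ hairs of one color, of dimension $m$. It has genus one and excess zero. It is non-zero in homology if $d+m$ is even and $s\equiv d+1\pmod 2$, or if $d+m$ is odd and $s\equiv2d+1\pmod4$.

\item[(E)] \cite{TW}. Summing over all ways to attach one hair to a vertex embeds the homology of Kontsevich's graph-complex $\mathrm{GC}_d$ in $H(\EE)$. For odd $d$, the complex $\mathrm{GC}_d$ has a non-zero trivalent class in every genus $g\geq2$, as the $\mathfrak{sl}_2$ weight system shows. For even $d$, it has a non-zero class with $g+1$ vertices in every odd genus $g\geq3$ \cite{W}. The resulting one-hair classes have excess $1$ and $g-2$ respectively.
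\end{enumerate}

\subsection{Statements of main results}

\begin{thm}\label{t:homology}
For every $\varepsilon>0$ and all sufficiently large $n$,
\[
n^{\left(\frac1{d-2}-\varepsilon\right)n}\ \leq\ \dim H_n(\LL,\Q)\ \leq\ n^{\left(\frac1{d-3}+\varepsilon\right)n}.
\]
The upper bound also holds for $\rk\pi_n\LL$.
\end{thm}

This includes the case of one component of even dimension, for which exponential growth was recorded as an open question in \cite[Subsection 1.4]{ST2}. Super-exponential growth along a subsequence in that case already follows from \cite{B} and (E).

For the second result, let $J\subset\{1,\ldots,r\}$ be a set of components whose dimensions have the same parity and are not all equal. Put
\[
m=\max_{i\in J}m_i,\qquad a=d-m-2,\qquad \Delta=\max_{i\in J}(m-m_i),\qquad \delta=\gcd_{i\in J}(m-m_i).
\]
Both $\Delta$ and $\delta$ are positive and even.

\begin{thm}\label{t:homotopy}
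Let $c=(d-2+a/\Delta)^{-1}$. For every $\varepsilon>0$ and all sufficiently large $n$, at least one of the groups
\[
\pi_n\LL,\quad \pi_{n+2}\LL,\quad\ldots,\quad \pi_{n+\delta-2}\LL
\]
has rank at least $n^{(c-\varepsilon)n}$. In particular, if two of the $m_i$ differ by two, then $\rk\pi_n\LL=n^{\Theta(n)}$ for all large $n$.
\end{thm}

A set $J$ exists, for instance, whenever the $m_i$ take at least three values. Theorem~\ref{t:homotopy} holds equally for the space of string links itself. Indeed, the space of immersions is a product of iterated loop spaces of Stiefel manifolds, and its rational homotopy vanishes in large degrees.

\subsection{Outline of the paper}

In Section~\ref{s:euler} we extract from \eqref{eq:ST} the size and the sign of $\chi(g,s)$, allowing the number of hairs to grow linearly with the genus. Section~\ref{s:homotopy} proves Theorem~\ref{t:homotopy} by changing the colors of hairs. Section~\ref{s:homology} proves Theorem~\ref{t:homology}.

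\section{Euler characteristics in large genus}\label{s:euler}

The goal of this section is Corollary~\ref{c:large}. All hairs have one color, of dimension $m$, and $a=d-m-2$. We write $\EE_{g,s}$ for the corresponding summand of $\EE$ and put
\[
b(g,s)=(d-3)(g-1)+as .
\]

\begin{lem}\label{l:window}
The homology of $\EE_{g,s}$ lies in degrees $q$ with $b(g,s)\leq q\leq b(g,s)+g$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:degree}. The second follows from (B), because $t(d-2)+1-ms=b(g,s)+g$.
\end{proof}

The main term in the next statement is, up to sign, the orbifold Euler characteristic of the complex; compare \cite{K,CFGP}. What we need is that the estimate is uniform in $s$.

\begin{prop}\label{p:euler}
Fix $K>0$. As $g\to\infty$ through even integers, uniformly for $1\leq s\leq Kg$,
\[
\chi(g,s)=(1+o(1))\,\alpha^s\beta^{g+s-1}\,\frac{(g+s-2)!}{g!\,s!}\,B_g .
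\]
\end{prop}

\begin{proof}
Put $t=g+s-1$. We have $E_1(x)=x$ and $F_1(u)=1$. So the terms of \eqref{eq:ST} with $k=l=1$ contribute the coefficient of $x^s$ in $\beta^tS_t(\alpha x)/t$, which is
\[
\frac{\alpha^s\beta^t}{t(t+1)}\binom{t+1}{g}B_g .
\]
This is the stated main term. Since $|B_g|\geq2\,g!/(2\pi)^g$ for even $g\geq2$, its absolute value is at least $g^ge^{-O(g)}$.

To bound the other terms we make two observations. First, the absolute values of the coefficients of $E_l$ sum to at most one, so the same holds for every power of $E_l(x^k)$. Second, $1-F_l(u^k)$ has no constant term and has coefficients in $\{0,\pm1\}$. Therefore both $1/F_l(u^k)$ and $\ln F_l(u^k)$ are dominated coefficientwise by $(1-2u)^{-1}$.

Consider a term of the first sum with $kl\geq2$. It can contribute only if $klj\leq t$, so there are at most $t^3$ such terms. With $h=t-klj$, the coefficient of $u^t$ in $(lu^{kl}/F_l(u^k))^j$ has absolute value at most
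\[
l^j\,2^h\binom{h+j-1}{h}\leq8^t .
\]
The polynomial $E_l(x^k)$ has degree $kl$. Hence the summand of $S_j$ containing $B_p$ can contribute to $x^s$ only if $kl(j+1-p)\geq s$. This gives
\[
p\leq\frac{t-s}{kl}+1\leq\frac{g+1}{2},
\]
and so $p\leq g/2$. As $|B_p|\leq p!$, the coefficient of $x^s$ in $S_j(\alpha E_l(x^k))$ has absolute value at most $2^{t+1}(g/2)!$. All these terms together contribute at most $2t^316^t(g/2)!$.

In the second sum the terms with $l=1$ vanish. For $l\geq2$ the series $\ln F_l(u^k)$ starts in degree at least $kl/2$. So at most $4t^2$ terms contribute, each at most $2^t$.

Since $t\leq(K+1)g$, the total error is at most $g^{g/2}e^{O(g)}$. This is negligible compared with the main term.
\end{proof}

\begin{cor}\label{c:large}
Fix $K>0$. There is a constant $C$ with the following property. For all large even $g$ and all even $s$ with $2\leq s\leq Kg$, there is a degree $q$ such that
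\[
b(g,s)\leq q\leq b(g,s)+g,\qquad q\equiv \frac g2+d\pmod2,\qquad \dim H_q(\EE_{g,s})\geq (g/C)^g .
\]
\end{cor}

\begin{proof}
The sign of $B_g$ is $(-1)^{g/2+1}$, and $\alpha^s\beta^{g+s-1}=(-1)^{d-1}$. So $\chi(g,s)$ has sign $(-1)^{g/2+d}$. The homology in degrees of the corresponding parity has total dimension at least $|\chi(g,s)|$. By Lemma~\ref{l:window} it occupies at most $g+1$ degrees.
\end{proof}

In particular $H(\EE)$ is infinite-dimensional both in even and in odd degrees.

\section{Growth in homotopy}\label{s:homotopy}

In this section we prove Theorem~\ref{t:homotopy} and keep its notation. The complex $\EE_{g,s}$ is formed with a color in $J$ of the largest dimension $m$.

\subsection{Recoloring the hairs}

The following is a standard consequence of the description \eqref{eq:schur}.

\begin{lem}\label{l:recolor}
Let $\vec s$ be supported on $J$, with $\sum_i s_i=s$, and put $w=\sum_i s_i(m-m_i)$. Then for every $q$,
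\[
\dim H_{q+w}(\EE_{g,\vec s})\geq\dim H_q(\EE_{g,s}).
\]
\end{lem}

\begin{proof}
Let $N$ be the $\Sigma_s$-module $H_{q+ms}(M_g(P_d^s))\otimes\sgn^{\otimes m}$. Over $\Q$, taking invariants of a finite group commutes with homology. So \eqref{eq:schur} gives $H_q(\EE_{g,s})\cong N^{\Sigma_s}$.

The part of $V^{\otimes s}$ of multi-degree $\vec s$ lies in degree $ms-w$. It is induced from the character of $\Sigma_{\vec s}=\prod_i\Sigma_{s_i}$ which equals $\sgn^{\otimes m_i}$ on the $i$th factor. Since $m_i\equiv m\pmod 2$ for $i\in J$, this character is the restriction of $\sgn^{\otimes m}$. Frobenius reciprocity now gives $H_{q+w}(\EE_{g,\vec s})\cong N^{\Sigma_{\vec s}}$, and this space contains $N^{\Sigma_s}$.
\end{proof}

\begin{lem}\label{l:shifts}
Every multiple $w$ of $\delta$ with $\Delta^2\leq w\leq\Delta(s-\Delta)$ equals $\sum_i s_i(m-m_i)$ for some $\vec s\geq0$ supported on $J$ with $\sum_i s_i=s$.
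\end{lem}

\begin{proof}
The numbers $m-m_i$, $i\in J$, generate the finite group $\delta\Z/\Delta\Z$, whose order is at most $\Delta$. Hence $w$ is congruent modulo $\Delta$ to a sum $w_0$ of at most $\Delta$ of them, and $w_0\leq\Delta^2\leq w$. Add $(w-w_0)/\Delta\leq s-\Delta$ summands equal to $\Delta$. Then add summands equal to $0$ until there are $s$ in total. Both $\Delta$ and $0$ occur among the $m-m_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:homotopy}}

We choose enough hairs for the shifts of Lemma~\ref{l:shifts} to cover the uncertainty in Corollary~\ref{c:large}.

Fix $\gamma$ with $0<\gamma<c$, and let $n$ be large. Choose an even integer $g$ with $|g-\gamma n|\leq4$ and $g/2+d\equiv n\pmod2$. Let $s$ be the largest even integer such that
\[
b(g,s)+g+\Delta^2\leq n .
\]
Then
\[
s=\frac{1-(d-2)\gamma}{a}\,n+O(1).
\]
The inequality $\gamma<c$ is equivalent to $\Delta(1-(d-2)\gamma)/a>\gamma$. Consequently
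\begin{equation}\label{eq:room}
\Delta s-g\longrightarrow+\infty\qquad\text{as }n\to\infty .
\end{equation}
Also $2\leq s\leq Kg$ for a constant $K$ independent of $n$.

Let $q$ be the degree provided by Corollary~\ref{c:large}, so that $q\equiv n\pmod2$. One of the numbers $n'\in\{n,n+2,\ldots,n+\delta-2\}$ is congruent to $q$ modulo $\delta$. Put $w=n'-q$. The definition of $s$ gives $w\geq\Delta^2$. Its maximality gives
\[
w\leq n+\delta-b(g,s)<g+2a+\Delta^2+\delta .
\]
By \eqref{eq:room} the right-hand side is at most $\Delta(s-\Delta)$ for large $n$. Lemmas~\ref{l:recolor} and~\ref{l:shifts}, together with (A), yield
\[
\rk\pi_{n'}\LL\ \geq\ \dim H_q(\EE_{g,s})\ \geq\ (g/C)^g=n^{(\gamma-o(1))n}.
\]
Since $\gamma<c$ was arbitrary, the lower bound follows. The last assertion of the theorem is the case $\delta=2$, combined with Lemma~\ref{l:upper} below. \qed

\section{Growth in homology}\label{s:homology}

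In this section we prove Theorem~\ref{t:homology}. Fix a homogeneous basis of $H(\EE)$ and call its elements \emph{generators}. By (A), a basis of $H_*(\LL,\Q)$ is indexed by the monomials in the generators in which no generator of odd degree is repeated. We call these monomials \emph{non-zero}.

\subsection{The upper bound}

\begin{lem}\label{l:upper}
There is a constant $C$ such that, for all $n\geq1$, both $\rk\pi_n\LL$ and $\dim H_n(\LL,\Q)$ are at most $C^nn^{n/(d-3)}$.
\end{lem}

\begin{proof}
By \eqref{eq:degree}, a hairy graph of degree $n$ satisfies $(d-3)(g-1)+s\leq n$. So $g\leq n$ and $g\leq n/(d-3)+1$, and the number $v\leq2(g+s)$ of its vertices is $O(n)$.

Such a graph is determined by a spanning tree, the colors of its hairs, and $g$ further edges. There are at most $4^v$ trees with $v$ vertices, and at most $(r+1)^v$ ways to mark and color the hairs. The further edges form a multiset of pairs of vertices, so for $g\geq1$ they can be chosen in at most
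\[
\binom{v^2+g}{g}\leq\Bigl(\frac{3(v^2+g)}{g}\Bigr)^{g}\leq g^g\exp(O(v+g))
\]
ways. The last step uses $(v/g)^g\leq\exp(v)$. Summing over $g$ and $v$ gives $\rk\pi_n\LL\leq C^nn^{n/(d-3)}$.

A monomial of degree $n$ can be written as an ordered product of generators whose degrees $n_1,n_2,\ldots$ are positive and sum to $n$. There are fewer than $2^n$ such sequences of degrees. Each gives at most $\prod_iC^{n_i}n^{n_i/(d-3)}=C^nn^{n/(d-3)}$ products.
\end{proof}

\subsection{Monomials of prescribed degree}

\begin{lem}\label{l:fill}
There are constants $p_0$ and $R$ such that every $p\geq p_0$ is the degree of a non-zero monomial involving at most $R$ distinct generators.
\end{lem}

\begin{proof}
We use only the first color, and put $a=d-m_1-2$. By Corollary~\ref{c:large} there is a generator $z$ of even degree $M>0$. Let $S\subset\Z/M$ be the set of residues which occur as the degrees of infinitely many generators, and let $G$ be the subgroup generated by $S$. We claim that $G=\Z/M$.

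Suppose that there are generators in all degrees $\kappa+\lambda k$, $k\geq1$, where $\lambda>0$. Then the residues of $\kappa$ and $\kappa+\lambda$ belong to $S$, so $\kappa,\lambda\in G$. We apply this to the following families, whose degrees are given by \eqref{eq:degree}.
\begin{itemize}
\item The hedgehogs of (D) have degrees $as$, where $s$ runs through the positive integers in at least one residue class modulo $4$. Hence $4a\in G$.
\item For odd $d$, the classes of (E) have degrees $(d-3)(g-1)+a+1$ with $g\geq2$. Hence $a+1\in G$.
\item For even $d$, they have degrees $(d-2)(g-1)+a-1$ with $g\geq3$ odd. Hence $a-1\in G$.
\end{itemize}
For either parity of $d$ it follows that $4\in G$. By Corollary~\ref{c:large} there are infinitely many generators of odd degree, so $G$ also contains an odd residue. This proves the claim.

Since $\Z/M$ is finite, each of its elements is a sum of elements of $S$. Each summand is realized by infinitely many generators. So every residue modulo $M$ is the degree of a product of pairwise distinct generators, all different from $z$. Fix one such product for each residue. Multiplying these finitely many products by powers of $z$ gives all sufficiently large degrees.
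\end{proof}

\subsection{Proof of Theorem~\ref{t:homology}}

The upper bounds follow from Lemma~\ref{l:upper}. For the lower bound, let $n$ be large, and let $g$ be the largest even integer with $b(g,2)+g\leq n-p_0$, where $b$ refers to the first color. Then
\[
g=\frac{n}{d-2}+O(1).
\]
By Corollary~\ref{c:large} there are at least $(g/C)^g$ generators in some degree $q\leq n-p_0$. By Lemma~\ref{l:fill} there is a non-zero monomial $y$ of degree $n-q$ involving at most $R$ distinct generators. Multiplying $y$ by the generators of degree $q$ which do not occur in it produces distinct non-zero monomials of degree $n$. Therefore
\[
\dim H_n(\LL,\Q)\ \geq\ (g/C)^g-R\ =\ n^{\left(\frac1{d-2}-o(1)\right)n},
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{AT} G.~Arone and V.~Turchin, Graph-complexes computing the rational homotopy of high dimensional analogues of spaces of long knots, \emph{Ann. Inst. Fourier} 65 (2015).

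\bibitem{B} M.~Borinsky, On the Euler characteristic of the commutative graph complex and the top weight cohomology of the moduli space of curves, arXiv:2405.04190.

\bibitem{CFGP} M.~Chan, C.~Faber, S.~Galatius and S.~Payne, The $S_n$-equivariant top weight Euler characteristic of $\mathcal M_{g,n}$, \emph{Amer. J. Math.} 145 (2023).

\bibitem{KL} G.~Komawila and P.~Lambrechts, Euler series, Stirling numbers and the growth of the homology of the space of long links, \emph{Bull. Belg. Math. Soc. Simon Stevin} 20 (2013).

\bibitem{K} M.~Kontsevich, Formal (non)commutative symplectic geometry, in \emph{The Gelfand Mathematical Seminars, 1990--1992}, Birkh\"auser, 1993.

\bibitem{ST1} P.~A.~Songhafouo Tsopm\'en\'e and V.~Turchin, Rational homology and homotopy of high-dimensional string links, \emph{Forum Math.} 30 (2018).

\bibitem{ST2} P.~A.~Songhafouo Tsopm\'en\'e and V.~Turchin, Euler characteristics for spaces of string links and the modular envelope of $\mathcal L_\infty$, arXiv:1609.00778.

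\bibitem{T} V.~Turchin, Hodge-type decomposition in the homology of long knots, \emph{J. Topol.} 3 (2010).

\bibitem{TW} V.~Turchin and T.~Willwacher, Commutative hairy graphs and representations of $\mathrm{Out}(F_r)$, \emph{J. Topol.} 10 (2017).

\bibitem{W} T.~Willwacher, M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra, \emph{Invent. Math.} 200 (2015).

\end{thebibliography}

\end{document}
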